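\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bim}{Bim}
\newcommand{\PSU}{\mathrm{PSU}}

\begin{document}

\title{Fusion category actions on noncommutative tori via point evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans and Jones showed how to turn a stationary AF-action of a unitary fusion category into an AT-action on a simple C*-algebra with unique trace, the same $K_0$-group and free $K_1$-group. We give a short proof of their theorem, using block diagonal connecting maps of Goodearl type. We then obtain their actions of Haagerup--Izumi categories, of the even part of the $E_8$ subfactor and of $\PSU(2)_{15}$ on noncommutative tori from a single criterion.
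\end{abstract}

\maketitle

\section{Introduction}

A unitary fusion category $\cC$ acts on a unital C*-algebra through a unitary tensor functor into its category of bimodules. This notion of symmetry comes from subfactor theory, and extends that of a cocycle action of a finite group. On AF-algebras, inductive limits of finite dimensional actions are plentiful and have been classified \cite{CHJ}. Other stably finite algebras are harder to reach. Kitamura \cite{Kit} has recently shown that the representation category of a finite quantum group acts outerly on every classifiable C*-algebra. The objects of such a category have integer dimensions. For categories with irrational dimensions, Evans and Jones \cite{EJ} constructed actions on noncommutative tori by means of the following theorem, whose terms are explained in Section \ref{sec:actions}.

\begin{thm}[{\cite[Theorem 2.13]{EJ}}]\label{thm:EJ}
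Consider a simple stationary AF-action of $\cC$ on $A$ with data $(\cM,m,X)$, in which the unit of $\cC^*_\cM$ occurs in $X$ with multiplicity $l>1$. Then $\cC$ has an AT-action on a simple unital AT-algebra $B$ which has a unique trace and satisfies $K_0(B)\cong K_0(A)$ and $K_1(B)\cong\bbZ^{\operatorname{rank}(\cM)}$.
\end{thm}

The proof in \cite{EJ} follows the Bunce--Deddens construction, winding the circle through the $l$ copies of the unit object. A lemma on relative commutants makes the connecting maps equivariant. Simplicity is proved by following the zero sets of an ideal through iterated $l$-th roots, and uniqueness of the trace by a recursion on Fourier coefficients.

The purpose of this paper is to show that these steps can be avoided. We write $X=\one\oplus X'$, keep the circle variable on the first summand, and evaluate at a point on the second:
\[
f(z)\longmapsto\begin{pmatrix}f(z)&0\\0&1_{X'}\otimes f(t_n)\end{pmatrix}.
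\]
This formula defines a module functor, so it is equivariant for formal reasons. It also shows that an element of a building block becomes constant, and so belongs to $A$, outside a corner of small trace. Hence $B$ inherits simplicity and uniqueness of the trace from $A$. The resulting Theorem \ref{thm:main} needs neither $l>1$ nor indecomposability of $\cM$. Its proof uses no lemma from \cite{EJ} and no classification theorem.

Connecting maps made of identity maps and point evaluations are due to Goodearl \cite{Goo}, and our simplicity and trace arguments adapt the familiar ones for his algebras. The observation added here is that such maps make sense in a module category, and that they produce exactly the K-theory required in Theorem \ref{thm:EJ}.

As in \cite{EJ}, we pass to noncommutative tori by Elliott's classification. A single criterion (Proposition \ref{prop:criterion}) gives AT-actions of the following categories on simple noncommutative tori.

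\begin{enumerate}
\item (Section \ref{sec:HI}). Every Haagerup--Izumi category, on a $2$-torus. The dual category does not have to be determined.
\item (Section \ref{sec:E8}). The even part of an $E_8$ subfactor, on a $3$-torus.
\item (Section \ref{sec:PSU}). $\PSU(2)_k$, on an $n$-torus, whenever $k+2=2^n+1\geq5$ is prime.
\end{enumerate}

Items (1), (2) and the case $k=15$ of (3) are the existence results of \cite{EJ}. Item (3) also shows that the obstruction found there for $\PSU(2)_k$, with $k+2$ prime, is the only one.

\section{Actions of fusion categories on C*-algebras}\label{sec:actions}

Throughout, $\cC$ is a unitary fusion category, C*-algebras are unital, and a trace is a tracial state. We write $\Bim(A)$ for the C*-tensor category of $A$-$A$ correspondences which are finitely generated projective as right modules. An \emph{action} of $\cC$ on $A$ is a unitary tensor functor $F\colon\cC\to\Bim(A)$. Its tensorator is denoted by $\mu\colon F(Y)\boxtimes_AF(Z)\to F(Y\otimes Z)$.

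\subsection{Inductive limit actions}

\begin{defn}[{\cite[Lemma 3.8]{CHJ}}]\label{def:equiv}
Let $F$ and $G$ be actions on $A$ and $B$. An \emph{equivariant structure} on a unital embedding $\iota\colon A\to B$ is a family of linear maps $j\colon F(Y)\to G(Y)$, $Y\in\cC$, such that for all $a,b\in A$, $\xi,\eta\in F(Y)$, $\zeta\in F(Z)$ and $\alpha\colon Y\to Z$,
\begin{enumerate}
\item $j(a\rhd\xi\lhd b)=\iota(a)\rhd j(\xi)\lhd\iota(b)$;
\item $j(F(\alpha)\xi)=G(\alpha)j(\xi)$;
\item $\langle j(\xi)|j(\eta)\rangle=\iota(\langle\xi|\eta\rangle)$;
\item $j(F(Y))$ generates $G(Y)$ as a right $B$-module;
\item $j(\mu(\xi\boxtimes\zeta))=\mu(j(\xi)\boxtimes j(\zeta))$.
\end{enumerate}
\end{defn}

Actions on algebras $A_n$, together with equivariant structures on unital embeddings $A_n\to A_{n+1}$, determine an action on $\varinjlim A_n$ \cite[Proposition 4.4]{CHJ}. It is called an \emph{AF-action} if the $A_n$ are finite dimensional, and an \emph{AT-action} if each is the tensor product of $C(\bbT)$ with a finite dimensional algebra.

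\subsection{From stationary AF-actions to AT-actions}

Let $\cM$ be a finitely semisimple unitary right $\cC$-module category, with simple objects $m_1,\dots,m_r$. The dual category $\cC^*_\cM$ of unitary module endofunctors acts on $\cM$ from the left. We write both actions as $\otimes$, and suppress the unitary associators as usual.

\begin{cons}[{\cite[Section 5]{EGJ}, \cite[Construction 2.11]{EJ}}]\label{cons}
Let $m\in\cM$ contain every simple object. Let $X\in\cC^*_\cM$ be an object whose fusion matrix $N_X$ on $\cM$ is \emph{primitive}, that is, has a power with strictly positive entries. For $n\geq0$ put
\[
L_n=X^{\otimes n}\otimes m,\qquad A_n=\End(L_n),\qquad F_n(Y)=\Hom(L_n,L_n\otimes Y).
\]
Then $F_n$ is an action on $A_n$, with operations
\begin{equation}\label{eq:ops}
\begin{aligned}
a\rhd\xi\lhd b&=(a\otimes1_Y)\,\xi\, b,&\qquad F_n(\alpha)\xi&=(1_{L_n}\otimes\alpha)\,\xi,\\
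\langle\xi|\eta\rangle&=\xi^*\eta,&\mu(\xi\boxtimes\zeta)&=(\xi\otimes1_Z)\,\zeta .
\end{aligned}
\end{equation}
Since $L_n$ contains every simple object, there are finitely many $\xi_i\in F_n(Y)$ with
\begin{equation}\label{eq:frame}
\textstyle\sum_i\xi_i\xi_i^*=1_{L_n\otimes Y}.
\end{equation}
This identity is what makes $F_n(Y)$ finitely generated projective and $\mu$ surjective. The connecting maps $f\mapsto1_X\otimes f$ give the \emph{stationary AF-action} on $A=\varinjlim A_n$ with data $(\cM,m,X)$. In \cite{EJ} it is called \emph{simple} when $\cM$ is indecomposable and $N_X$ itself has strictly positive entries.
\end{cons}

The Perron--Frobenius theorem provides $\lambda>0$ and an additive function $d$ on the objects of $\cM$, positive on nonzero objects and unique up to scale, such that $d(X\otimes K)=\lambda\,d(K)$. As for any stationary system with a primitive matrix \cite[Chapter 6]{Eff}, $A$ is simple and has a unique trace $\tau_A$. For a projection $e\in A_n$ with range $K\subseteq L_n$,
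\begin{equation}\label{eq:trace}
\tau_A(e)=d(K)/d(L_n).
\end{equation}

The next result contains Theorem \ref{thm:EJ}, because $l>1$ forces $X'\neq0$.

\begin{thm}\label{thm:main}
In Construction \ref{cons}, suppose that $X=\one\oplus X'$ with $X'\neq0$. Then $A$ is a unital subalgebra of a simple AT-algebra $B$ which has a unique trace and carries an AT-action of $\cC$. The inclusion induces an isomorphism $K_0(A)\cong K_0(B)$ of ordered groups with order unit, and $K_1(B)\cong\bbZ^r$.
\end{thm}

\begin{proof}
We have $d(X'\otimes K)=(\lambda-1)d(K)$. As $X'\neq0$, it follows that $\lambda>1$ and that $X'$ annihilates no nonzero object. By semisimplicity, $1_{X'}\otimes-$ is faithful.

\medskip\noindent\emph{The action.}
Let $p\in\End_{\cC^*_\cM}(X)$ be the projection onto $\one$. For $t\in\bbT$, objects $K,L\in\cM$ and a continuous function $f\colon\bbT\to\Hom(K,L)$, define $\Phi_t(f)\colon\bbT\to\Hom(X\otimes K,X\otimes L)$ by
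\begin{equation}\label{eq:Phi}
\Phi_t(f)(z)=p\otimes f(z)+(1-p)\otimes f(t)=\begin{pmatrix}f(z)&0\\0&1_{X'}\otimes f(t)\end{pmatrix}.
\end{equation}
The map $\Phi_t$ is linear and injective. Since $p$ is a projection and a morphism of module functors,
\begin{equation}\label{eq:functor}
\Phi_t(fg)=\Phi_t(f)\Phi_t(g),\quad \Phi_t(f^*)=\Phi_t(f)^*,\quad \Phi_t(f\otimes1_Y)=\Phi_t(f)\otimes1_Y,\quad \Phi_t(c)=1_X\otimes c,
\end{equation}
where the operations are pointwise and $c$ is any constant function.

The formulas \eqref{eq:ops}, read pointwise, make $\widetilde F_n(Y)=C(\bbT,F_n(Y))$ an action on $B_n=C(\bbT,A_n)$. Fix a sequence $(t_n)$ in $\bbT$ all of whose tails are dense, and use $\Phi_{t_n}$ both as the embedding $B_n\to B_{n+1}$ and as the map $\widetilde F_n(Y)\to\widetilde F_{n+1}(Y)$. The operations \eqref{eq:ops} involve only composition, adjoints, tensoring with identities of $\cC$, and the constants $1_{L_n}\otimes\alpha$. So \eqref{eq:functor} gives conditions (1), (2), (3) and (5) of Definition \ref{def:equiv}. For (4), applying $\Phi_{t_n}$ to \eqref{eq:frame} gives
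\[
\textstyle\eta=\sum_i\Phi_{t_n}(\xi_i)\lhd\bigl(\Phi_{t_n}(\xi_i)^*\eta\bigr)\qquad\text{for all }\eta\in\widetilde F_{n+1}(Y).
\]
We obtain an AT-action on $B=\varinjlim B_n$. By the last identity in \eqref{eq:functor}, the constant functions generate a unital copy of $A$ in $B$.

The summand $\one\subset X$ makes $L_n$ a summand of $L_k$ for $k\geq n$. Iterating \eqref{eq:Phi}, the image $b_k\in B_k$ of an element $b\in B_n$ has the form
\begin{equation}\label{eq:block}
b_k(z)=\begin{pmatrix}b(z)&0\\0&\text{constant}\end{pmatrix}\qquad\text{on }L_k=L_n\oplus L_n^\perp .
\end{equation}
The remaining assertions follow from this shape.

\medskip\noindent\emph{Simplicity.}
A nonzero closed ideal $I$ of $B$ contains a nonzero element $b$ of some $B_n$. Choose $k\geq n$ with $b(t_k)\neq0$. Then $b_k(t_k)\neq0$ by \eqref{eq:block}, so
\[
\bigl((1-p)\otimes1_{L_k}\bigr)\,b_{k+1}=(1-p)\otimes b_k(t_k)
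\]
is a nonzero constant function belonging to $I$. Thus $I\cap A\neq0$. Since $A$ is simple, $1\in I$.

\medskip\noindent\emph{The trace.}
Each $B_n$ has a trace. Extending these to states of $B$ and taking a weak* cluster point gives a trace on $B$. Now let $\tau$ be any trace on $B$, so that $\tau|_A=\tau_A$. Let $b\in B_n$, and let $q_k\in A_k$ be the projection onto $L_n$. By \eqref{eq:block}, $(1-q_k)b\in A$ and $q_kb=q_kbq_k$. Hence, by \eqref{eq:trace},
\[
\bigl|\tau(b)-\tau_A\bigl((1-q_k)b\bigr)\bigr|=|\tau(q_kbq_k)|\leq\|b\|\,\tau_A(q_k)=\|b\|\,\lambda^{n-k}.
\]
Letting $k\to\infty$ shows that $\tau$ is determined by $\tau_A$.

\medskip\noindent\emph{K-theory.}
The algebra $B_n$ is a sum of $r$ matrix algebras over $C(\bbT)$, the $i$-th acting on $\Hom(m_i,L_n)$. Complex vector bundles over the circle are trivial, so $A_n\subset B_n$ induces an isomorphism of ordered $K_0$-groups with order unit. By continuity of $K_0$, so does $A\subset B$. The winding numbers of the determinants in the $r$ summands identify $K_1(B_n)$ with $\bbZ^r$, and every class is represented by a unitary in $B_n$. By \eqref{eq:block}, the connecting map only adjoins a constant block in each summand, which changes no winding number. So it induces the identity of $\bbZ^r$, and $K_1(B)\cong\bbZ^r$.
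\end{proof}

\begin{rem}
Under the hypotheses of Theorem \ref{thm:EJ}, the classification theorem recalled below shows that $B$ is isomorphic to the algebra built in \cite{EJ}. We make no claim that the two actions are equivalent.
\end{rem}

\section{Actions on noncommutative tori}

For a real skew-symmetric $n\times n$ matrix $\Theta$, the noncommutative $n$-torus $A_\Theta$ is the universal C*-algebra on $n$ unitaries with $u_ku_j=e^{2\pi i\Theta_{jk}}u_ju_k$. We use three known results.

\begin{enumerate}
\item[(a)] $K_0(A_\Theta)\cong K_1(A_\Theta)\cong\bbZ^{2^{n-1}}$. The range of the canonical trace on $K_0(A_\Theta)$ is generated by the Pfaffians of the principal submatrices of $\Theta$ of even size, the empty one having Pfaffian $1$ \cite{Ell84} (see also \cite{Cha}).
\item[(b)] If $\Theta v\notin\bbQ^n$ for all nonzero $v\in\bbQ^n$, then $A_\Theta$ is a simple AT-algebra with unique trace \cite{Phi}.
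\item[(c)] Simple unital AT-algebras with unique trace have real rank zero \cite{BBEK}, and are classified by the ordered group $K_0$ with its order unit, together with $K_1$ \cite{Ell93}. A nonzero class in $K_0$ is positive exactly when its trace is positive. In particular, two such algebras are isomorphic if they have isomorphic $K_1$-groups and their traces are injective on $K_0$ with the same range.
\end{enumerate}

Given real numbers $y_1,\dots,y_s$ with $s\geq1$, put $y_0=1$. Let $\Theta(y_1,\dots,y_s)$ be the skew-symmetric matrix of size $s+1$ with entries $y_jy_k$ for $0\leq j<k\leq s$.

\begin{prop}\label{prop:criterion}
Let $\cM$ have rank $2^s$, and let $X=\one\oplus X'\in\cC^*_\cM$ with $X'\neq0$. Suppose that $N_X$ is primitive and has determinant $\pm1$. Normalize $d(m_1)=1$, and suppose that the $2^s$ products $\prod_{j\in S}y_j$, $S\subseteq\{1,\dots,s\}$, form a $\bbZ$-basis of $\Lambda=\sum_i\bbZ\,d(m_i)$. Then for $\Theta=\Theta(y_1,\dots,y_s)$ the torus $A_\Theta$ is simple and carries an AT-action of $\cC$.
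\end{prop}

\begin{proof}
A skew-symmetric matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$, by expansion along the first row. Rescaling rows and columns, the principal submatrix of $\Theta$ on a set $I$ of even size has Pfaffian $\prod_{j\in I}y_j$. The map $I\mapsto I\setminus\{0\}$ is a bijection from these sets to the subsets of $\{1,\dots,s\}$. So by (a) the trace maps $K_0(A_\Theta)$ onto $\Lambda$. It is injective, as both groups are free of rank $2^s$. The entries of $\Theta$ above the diagonal, together with $1$, are distinct basis elements of $\Lambda$. So if $v$ and $\Theta v$ are rational, the $j$-th row forces $v_k=0$ for all $k\neq j$. Hence $v=0$, and (b) applies.

Choose $h$ so that $N_X^h$ has strictly positive entries, and apply Theorem \ref{thm:main} with $m=X^{\otimes h}\otimes m_1$. Since $N_X$ is invertible over $\bbZ$, we have $K_0(B)\cong K_0(A_0)\cong\bbZ^{2^s}$ and $\lambda\Lambda=\Lambda$. By \eqref{eq:trace}, the trace maps $K_0(B)$ onto $\lambda^{-h}\Lambda=\Lambda$, again injectively. Finally $K_1(B)\cong\bbZ^{2^s}\cong K_1(A_\Theta)$, so $B\cong A_\Theta$ by (c).
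\end{proof}

\subsection{Haagerup--Izumi categories on $2$-tori}\label{sec:HI}

A Haagerup--Izumi category $\cH$ over a finite abelian group $G$ \cite{Izu} is a unitary fusion category with simple objects $g$ and $g\rho=g\otimes\rho$, for $g\in G$, such that
\[
\textstyle\rho\otimes g\cong g^{-1}\rho,\qquad\rho\otimes\rho\cong\one\oplus\bigoplus_{g\in G}g\rho .
\]
As in \cite{EJ}, the invertible objects are assumed to span $\mathrm{Hilb}(G)$ with trivial associator. Put $n=|G|$ and $\phi_G=(n+\sqrt{n^2+4})/2$. This number is irrational and satisfies $\phi_G^2=1+n\phi_G$.

\begin{thm}
$\cH$ has an AT-action on the simple $2$-torus $A_{\Theta(\phi_G)}$.
\end{thm}

\begin{proof}
Following \cite{EJ}, let $\cM$ be the category of left modules in $\cH$ over the group algebra Q-system $Q=\bigoplus_gg$. For simple $Y,Z\in\cH$, the space $\Hom_Q(Q\otimes Y,Q\otimes Z)\cong\Hom(Y,Q\otimes Z)$ has dimension $1$ if $Y$ and $Z$ lie in the same $G$-orbit, and is zero otherwise. Every module is a summand of a free one, so $\cM$ has two simple objects, $m_1=Q$ and $m_2=Q\otimes\rho$.

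Let $X'$ be the module functor sending a module $K$ to the free module $Q\otimes\rho\otimes K$, and let $X=\one\oplus X'$. The object $\rho\otimes Q$ is a sum of $n$ non-invertible simple objects, while $\rho\otimes Q\otimes\rho$ is a sum of $n$ invertible and $n^2$ non-invertible ones. Therefore
\[
N_X=\begin{pmatrix}1&n\\n&n^2+1\end{pmatrix}.
\]
This matrix has positive entries, determinant $1$ and eigenvector $(1,\phi_G)$. Proposition \ref{prop:criterion} applies with $y_1=\phi_G$.
\end{proof}

\subsection{The even part of $E_8$ on a $3$-torus}\label{sec:E8}

Let $\cE$ be the even part of an $E_8$ subfactor. Its fusion ring is commutative, with simple objects $\one,V,U,UV$ and relations $V^2=\one+V$ and $U^2=\one+U+UV$ (see \cite[Section 3.3]{EJ}). Let $\phi=(1+\sqrt5)/2$ and $\alpha$ be the dimensions of $V$ and $U$.

\begin{thm}
$\cE$ has an AT-action on the simple $3$-torus $A_{\Theta(\phi,\alpha)}$.
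\end{thm}

\begin{proof}
Take $\cM=\cE$, $m_1=\one$ and $X=U\otimes U$, which properly contains $\one$. The fusion graph of $U$ is connected and has a loop, and $U(U-\one-V)=\one$ in the fusion ring. So $N_U$, and with it $N_X$, is primitive with determinant $\pm1$. The group $\Lambda$ is spanned by $1,\phi,\alpha,\phi\alpha$. The equation $\alpha^2=1+\phi^2\alpha$ has discriminant $\phi^4+4=3\phi+6$, whose norm from $\bbQ(\phi)$ to $\bbQ$ is $45$. As $45$ is not a square, $\alpha\notin\bbQ(\phi)$, and the four numbers form a basis. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\subsection{$\PSU(2)_k$ on $n$-tori}\label{sec:PSU}

Let $k+2\geq5$ be prime, and put $r=(k+1)/2$. For $0\leq a<r$, let $V_a$ be the simple object of $\mathrm{SU}(2)_k$ whose spin is whichever of $a/2$ and $(k-a)/2$ is an integer. These are the simple objects of $\PSU(2)_k$, and
\[
V_1\otimes V_a\cong V_{a-1}\oplus V_{a+1},\qquad\text{where }V_{-1}=0\text{ and }V_r=V_{r-1}.
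\]
Thus $[V_a]$ is a monic integer polynomial of degree $a$ in $[V_1]$ for $a<r$. The dimension $x=2\cos(\pi/(k+2))$ of $V_1$ has degree $r$ over $\bbQ$. So the dimension function identifies the fusion ring with $\bbZ[x]$, which has basis $1,x,\dots,x^{r-1}$.

\begin{thm}
If $k+1=2^n$, then $\PSU(2)_k$ has an AT-action on the simple $n$-torus $A_\Theta$ with $\Theta=\Theta(x,x^2,x^4,\dots,x^{2^{n-2}})$. If $k+1$ is not a power of $2$, then neither $\PSU(2)_k$ nor $\mathrm{SU}(2)_k$ acts on any noncommutative torus.
\end{thm}

\begin{proof}
Suppose $k+1=2^n$. Take $\cM=\PSU(2)_k$, $m_1=V_0$ and $X=V_1\otimes V_1$, which properly contains $\one$. The fusion graph of $V_1$ is a path on $r$ vertices with a loop at one end, so $N_{V_1}$ is primitive. Expanding from the other end, its determinant satisfies $D_r=-D_{r-2}$ with $D_0=D_1=1$, and so equals $\pm1$. The same properties therefore hold for $N_X$. By binary expansion, the products of distinct numbers among $x,x^2,x^4,\dots,x^{2^{n-2}}$ are exactly $1,x,\dots,x^{r-1}$. Proposition \ref{prop:criterion} applies with $s=n-1$.

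The second assertion and its proof are from \cite[Section 3.1]{EJ}. An action of either category on an $n$-torus makes $K_0\otimes\bbQ\cong\bbQ^{2^{n-1}}$ a vector space over $\bbQ(x)$. Hence $r$ divides $2^{n-1}$, and $k+1=2r$ is a power of $2$.
\end{proof}

\begin{rem}
For $k=15$ we have $x=2\cos(\pi/17)$ and
\[
\Theta=\begin{pmatrix}0&x&x^2&x^4\\-x&0&x^3&x^5\\-x^2&-x^3&0&x^6\\-x^4&-x^5&-x^6&0\end{pmatrix},
\]
with Pfaffian $x^7$. This differs from the matrix in Section 3.4 of the arXiv version of \cite{EJ}, and a change is needed. With $[j]=\sin(j\pi/17)/\sin(\pi/17)$, the Pfaffian of that matrix is $[2][4]-[8][10]+[6][14]$, which is stated there to equal $-[12]$. However,
\[
[2][4]=[12]+[14],\qquad[8][10]=[2]+[4]+\dots+[14],\qquad[6][14]=[4]+[6]+[8],
\]
so it equals $-[2]-[10]$. This lies in the span of the entries, so the range of the trace has rank $7$ instead of $8$. The existence of an action on some simple $4$-torus is unaffected, by the theorem above.
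\end{rem}

\begin{thebibliography}{BBEK}
\footnotesize

\bibitem[BBEK]{BBEK} B. Blackadar, O. Bratteli, G. A. Elliott and A. Kumjian, \emph{Reduction of real rank in inductive limits of C*-algebras}, Math. Ann. 292 (1992), 111--126.

\bibitem[Cha]{Cha} S. Chakraborty, \emph{Some remarks on $K_0$ of noncommutative tori}, Math. Scand. 126 (2020), 387--400.

\bibitem[CHJ]{CHJ} Q. Chen, R. Hern\'andez Palomares and C. Jones, \emph{K-theoretic classification of inductive limit actions of fusion categories on AF-algebras}, Comm. Math. Phys. 405 (2024); arXiv:2207.11854.

\bibitem[Eff]{Eff} E. G. Effros, \emph{Dimensions and C*-algebras}, CBMS Regional Conference Series in Mathematics 46, Amer. Math. Soc., 1981.

\bibitem[Ell84]{Ell84} G. A. Elliott, \emph{On the K-theory of the C*-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator Algebras and Group Representations, Vol. I, Pitman, 1984, 157--184.

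\bibitem[Ell93]{Ell93} G. A. Elliott, \emph{On the classification of C*-algebras of real rank zero}, J. Reine Angew. Math. 443 (1993), 179--219.

\bibitem[EJ]{EJ} D. E. Evans and C. Jones, \emph{Quantum symmetries of noncommutative tori}, arXiv:2404.14466.

\bibitem[EGJ]{EGJ} S. Evington, S. Gir\'on Pacheco and C. Jones, \emph{Equivariant $\mathcal{D}$-stability for actions of tensor categories}, arXiv:2401.14238.

\bibitem[Goo]{Goo} K. R. Goodearl, \emph{Notes on a class of simple C*-algebras with real rank zero}, Publ. Mat. 36 (1992), 637--654.

\bibitem[Izu]{Izu} M. Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions II. Examples}, Rev. Math. Phys. 13 (2001), 603--674.

\bibitem[Kit]{Kit} K. Kitamura, \emph{Classifiable C*-algebras have quantum symmetries}, arXiv:2609.16999.

\bibitem[Phi]{Phi} N. C. Phillips, \emph{Every simple higher dimensional noncommutative torus is an AT algebra}, arXiv:math/0609783.

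\end{thebibliography}

\end{document}
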